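\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\bf Entanglement dynamics: Horizon master equation for two-level systems on arbitrary hyperbolic trajectories}

\vspace{0.4cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We obtain the weak-coupling dynamics of any number of two-level systems that move along arbitrary hyperbolic trajectories and interact with a massless scalar field in the Minkowski vacuum. No common Rindler frame is assumed. On the relaxation time scale the evolution is given by one master equation for each Rindler horizon, with a proven error of second order in the coupling. Collective effects survive only between systems that share a horizon and have the same ratio of gap to acceleration. For two systems we find necessary and sufficient conditions for entanglement generation. When they lie on opposite sides of a common horizon, we compute the harvested concurrence in closed form, from its birth to its sudden death.
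\end{abstract}

\section{Introduction}

The world line of a uniformly accelerated observer lies between two null hyperplanes, its past and future horizons. The Minkowski vacuum is entangled across each of them, and the observer finds it thermal \cite{Davies75,Unruh}. A two-level system that follows this world line and couples weakly to the field therefore relaxes to the Unruh temperature \cite{BF,DBM}.

For two systems the field is also a source of correlations. Benatti and Floreanini described them by a master equation \cite{BF}. Later work included a finite separation \cite{HY}, the field-induced exchange interaction \cite{CHY}, an analysis of the Markov approximation \cite{KT}, and general couplings on a common world line \cite{AF}. Richter et al.\ considered co- and counter-accelerated atoms \cite{Richter}. Soares, Svaiter and Menezes proposed a master equation for systems with different proper times and applied it to two hyperbolas in one Rindler wedge \cite{SSM,SSM2}. In de Sitter spacetime, Jin noted that the cross terms of such an equation oscillate unless the redshifted gaps agree \cite{Jin}. These treatments rely on a time translation common to the systems, which two hyperbolas in general position do not have.

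Other configurations have been examined in the context of entanglement harvesting, mainly at second order in the coupling \cite{Reznik,Salton,Koga,Liu}. The closest to the present work is that of Koga, Maeda and Kimura \cite{Koga}. They considered adiabatic switching and found that entanglement is extracted for antiparallel accelerations with equal ratios of gap to acceleration. Second-order results hold only for times much shorter than the relaxation time. Longer times have been reached for harmonic oscillators in opposite wedges, whose equations of motion are linear \cite{MS,LH}.

Here we treat $N$ two-level systems with arbitrary accelerations, directions of motion and relative positions, for times of the order of the relaxation time. We prove that the exact reduced evolution lies within $O(\mu^2)$ of an explicit channel, where $\mu$ is the coupling constant (Theorem~\ref{th:main}). The Born, Markov and secular approximations are not assumed. The channel is assembled from one equation per horizon, and in general it solves no Lindblad equation. We then determine all the pairs of systems for which it can create entanglement (Theorem~\ref{th:ent}) and solve the harvesting problem exactly in this limit. This includes the open-system treatment of the three scenarios of Ref.~\cite{Liu}, which was suggested in Ref.~\cite{SSM}.

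Section~\ref{sec:hme} derives the horizon master equation, and Sec.~\ref{sec:pair} specializes it to two systems. Their entanglement is the subject of Sec.~\ref{sec:ent}, and Sec.~\ref{sec:concl} concludes. The appendices contain the computation of the correlation functions and the explicit solution. The signature is $(-,+,+,+)$ and $\hbar=c=1$. Below, $C$ and $c$ denote positive constants independent of $\mu$.

\section{Horizon master equation}\label{sec:hme}

\subsection{The model}

Every uniformly accelerated world line can be written as
\begin{equation}\label{eq:traj}
x_j(\eta)=c_j+\frac{\alpha_j}{2}\left(e^{\eta}k_j^+-e^{-\eta}k_j^-\right),\qquad k_j^+\cdot k_j^-=-2,
\end{equation}
where $k_j^\pm$ are future-directed null vectors and $j=1,\dots,N$. The proper acceleration is $1/\alpha_j$ and the proper time is $\alpha_j\eta$. The future and past horizons are
\begin{equation}
H_j^\pm=\{x:(x-c_j)\cdot k_j^\pm=0\}.
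\end{equation}
System $j$ has gap $\omega_j>0$ and ladder operators $S_j^-=|g\rangle\langle e|$, $S_j^+=|e\rangle\langle g|$. We put $E_j=\alpha_j\omega_j$.

We cut each world line into two \emph{branches} $a=(j,\epsilon)$, defined by $\epsilon\eta\ge0$ with $\epsilon=\pm$. The branch $(j,\epsilon)$ is said to belong to the horizon $H_j^\epsilon$. For each distinct hyperplane $H$ among the horizons we fix a future-directed null normal $k_H$. On a branch belonging to $H$ we write $k_j^\epsilon=e^{\theta_a}k_H$ and define the \emph{horizon time}
\begin{equation}
s=\epsilon\eta+\theta_a .
\end{equation}
On a past branch it runs against proper time. If systems $j$ and $l$ have a horizon in common, then $c_j-c_l$ is orthogonal to a null vector, so $(c_j-c_l)^2\ge0$. Their separation $\phi_{jl}\ge0$ is then defined by
\begin{equation}\label{eq:phi}
\cosh\phi_{jl}=1+\frac{(\alpha_j-\alpha_l)^2+(c_j-c_l)^2}{2\alpha_j\alpha_l},
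\end{equation}
which extends the variable used in Ref.~\cite{SSM}.

The systems couple to a massless scalar field $\Phi$ in four dimensions, initially in the Minkowski vacuum. In the interaction picture,
\begin{align}
\mathcal H_{\rm int}(\lambda)&=\mu\sum_j m_j(\eta_j(\lambda))\,B_j(\eta_j(\lambda))\,\frac{d\eta_j}{d\lambda},\\
m_j(\eta)&=\chi_j(\mu^2\eta)\,e^{-iE_j\eta}S_j^-+{\rm h.c.},\\
B_j(\eta)&=\alpha_j\int du\,h(u)\,\Phi(x_j(\eta+u)).
\end{align}
The function $h$ is an ultraviolet form factor. It is real, even, smooth and supported in $[-\delta,\delta]$, and $\hat h(E)=\int du\,h(u)e^{iEu}$ does not vanish at the $E_j$. The switching functions $\chi_j$ have bounded variation, obey $|\chi_j|\le1$ and vanish outside $[-T,T]$. The interaction thus lasts a rapidity of order $\mu^{-2}$, which is the relaxation scale. We allow complex $\chi_j$, so that detunings of order $\mu^2$ are included as phases.

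The smooth increasing functions $\eta_j(\lambda)$, each of which covers its world line, order the events $p=(j,\eta)$ and $q=(l,\eta')$. We write $p\succ q$ when $p$ has the larger $\lambda$. We make two assumptions, and only for pairs $j\neq l$ with $H_j^\epsilon=H_l^\epsilon$ for the same $\epsilon$.
\begin{enumerate}
\item[(i)] The form factor resolves the two systems: $\phi_{jl}>2\delta$.
\item[(ii)] For $\epsilon\eta$ and $\epsilon\eta'$ above a fixed value, the ordering is causal. That is, $p\succ q$ whenever some point of the segment averaged in $B(p)$ lies in the causal future of some point of the segment averaged in $B(q)$.
\end{enumerate}
Any ordering that is causal everywhere satisfies (ii). So does the choice $\lambda=\epsilon s$ far along each branch, as Appendix~\ref{app:corr} shows. The limit found below is the same for all these orderings.

Our object is the exact channel $\Lambda_\mu$ that maps the initial state of the $N$ systems to their final state. Let $w(p,q)=\langle0|B(p)B(q)|0\rangle$, and write $m^\times X=[m,X]$ and $m^\circ X=\{m,X\}$. The Dyson series converges on finite-particle vectors, and Wick's theorem gives the Feynman--Vernon form \cite{FV}
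\begin{align}
\Lambda_\mu&=\mathcal T e^{F},\\
F&=-\mu^2\int dp\,dq\;m^\times(p)\Big[\tfrac12\re w(p,q)\,m^\times(q)+i\,\Theta(p\succ q)\im w(p,q)\,m^\circ(q)\Big].\label{eq:F}
\end{align}
Here $\int dp$ includes the sum over $j$, and $\Theta$ equals one if its condition holds and zero otherwise. The symbol $\mathcal T$ orders the factors of each system by their own $\eta$. Factors of different systems commute.

Expand $F$ in products of two left or right multiplications by the $S_j^\pm$, and let $\|F\|$ be the sum of the $L^1$ norms of the scalar coefficients. Each multiplication has diamond norm one. Comparing two exponential series term by term, we get
\begin{equation}\label{eq:stab}
\big\|\mathcal Te^F-\mathcal Te^{F'}\big\|_\diamond\le\|F-F'\|\,e^{\max(\|F\|,\|F'\|)} .
\end{equation}
Bounds of this kind were given for the spin-boson model in Ref.~\cite{Mascherpa}.

\subsection{Factorization over horizons}

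The geometry enters through the following estimate, proved in Appendix~\ref{app:corr}. If $p$ lies on the branch $a=(j,\epsilon)$ and $q$ on the branch $b=(l,\epsilon')$, then
\begin{equation}\label{eq:decay}
|w(p,q)-w^\infty_{ab}(s-s')|\le Ce^{-\max(|\eta|,|\eta'|)},
\end{equation}
where
\begin{equation}
w^\infty_{ab}(s)=\begin{cases}0,&H_j^\epsilon\ne H_l^{\epsilon'},\\
w_{\phi}(\epsilon s),&H_j^\epsilon=H_l^{\epsilon'},\ \epsilon'=\epsilon,\\
\tilde w_{\phi}(s),&H_j^\epsilon=H_l^{\epsilon'},\ \epsilon'=-\epsilon.\end{cases}
\end{equation}
Here $\phi=\phi_{jl}$ and, with $*$ denoting convolution,
\begin{equation}\label{eq:wphi}
w_\phi=\frac{h*h}{8\pi^2}*\frac1{\cosh\phi-\cosh(s-i0)},\qquad
\tilde w_\phi=\frac{h*h}{8\pi^2}*\frac1{\cosh\phi+\cosh s}.
\end{equation}
Both functions are bounded by $Ce^{-|s|}$, and $\tilde w_\phi$ is real. It follows that $\|F\|\le C(1+T)$ for $0<\mu\le1$.

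The right-hand side of Eq.~\eqref{eq:decay} is integrable over the whole $(\eta,\eta')$ plane. Replacing $w$ by $w^\infty$ therefore changes $F$ by $O(\mu^2)$. The ordering $\succ$ then matters only for branches of the same sign on the same horizon. Far along two such branches,
\begin{equation}\label{eq:order}
\Theta(p\succ q)\im w(p,q)=\Theta\big(\epsilon s>\epsilon s'\big)\im w(p,q),
\end{equation}
as is also shown in Appendix~\ref{app:corr}. On the remaining strips, where $|\eta|$ or $|\eta'|$ is bounded, $w$ is integrable. Hence we may order these branches by $\epsilon s$, again at a cost $O(\mu^2)$.

The new exponent contains no term that links different horizons. The exponential does not yet factorize, since the two branches of a system act on the same space. We therefore give each branch its own copy of $\mathbb C^2$. Let $Q^*$ be the dual of a superoperator, defined by $\Tr[X\,Q(Y)]=\Tr[Q^*(X)\,Y]$. Duality reverses products, and $(m^\times)^*=-m^\times$, $(m^\circ)^*=m^\circ$. For superoperators $P_j$ on the branches $(j,+)$ and $Q_j$ on the branches $(j,-)$, define the \emph{gluing map}
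\begin{equation}\label{eq:glue}
\mathsf G\Big[\bigotimes_j(P_j\otimes Q_j)\Big]=\bigotimes_jP_j\,Q_j^*,
\end{equation}
and extend it by linearity. Grimsmo used a similar cutting of one history into several copies for time-delayed feedback \cite{Grimsmo}.

In each term of the series, the future factors of a system stand to the left of its past factors. The dual of the product of the past factors is ordered by increasing $s$, like the future factors. Equation~\eqref{eq:stab} thus gives
\begin{equation}\label{eq:factor}
\Lambda_\mu=\mathsf G\Big[\bigotimes_HV_H^\mu\Big]+O(\mu^2).
\end{equation}
Here $V_H^\mu$ is the $s$-ordered exponential of the terms that belong to $H$, with every past factor replaced by its dual.

On the branch $a=(j,\epsilon)$ put
\begin{equation}\label{eq:La}
L_a(t)=\Theta(t\ge0)\,\chi_j(\epsilon t)\,e^{i\epsilon E_j\theta_a}S_a^- .
\end{equation}
The monopole on this branch is $L_a(\mu^2s-\mu^2\theta_a)e^{-i\epsilon E_js}+{\rm h.c.}$ A function $g$ of bounded variation obeys
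\begin{equation}\label{eq:BV}
\int ds\,|g(s-u)-g(s)|\le|u|\operatorname{Var}g ,
\end{equation}
and the variation does not change when the argument is rescaled. Dropping the shift $\mu^2\theta_a$ therefore costs a further $O(\mu^2)$. We are left with
\begin{equation}\label{eq:VH}
V_H^\mu=\mathcal T\exp\Big[\mu^2\int_0^{T/\mu^2}\!ds\int_0^sds'\,\mathcal K(s,s')\Big].
\end{equation}
The kernel $\mathcal K$ is a finite sum of terms
\begin{equation}\label{eq:term}
K(s-s')\,\chi(\mu^2s)\,\chi'(\mu^2s')\,e^{i\Omega s+i\Omega's'}PP' .
\end{equation}
In each of them $|K(u)|\le Ce^{-u}$, the frequencies $\Omega,\Omega'$ are among the $\pm E_j$, and $P,P'$ are fixed superoperators. The functions $\chi,\chi'$ have bounded variation and vanish for negative arguments.

\subsection{Removal of the memory}

The problem for one horizon is of the type solved by Davies \cite{Davies74}. Since $V_H^\mu$ need not be a channel, we estimate it directly.

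Each factor $\mathcal K(s,s')$ in the expansion of Eq.~\eqref{eq:VH} occupies an interval $[s',s]$. Two intervals of lengths $u$ and $u'$ overlap for a set of relative positions of measure $u+u'$. The terms with at least one overlap therefore have total norm at most
\begin{equation}
Ce^{CT}\,\mu^4\,\frac T{\mu^2}\int_0^\infty\!du\int_0^\infty\!du'\,(u+u')\,e^{-u-u'}=O(\mu^2).
\end{equation}
The sum $R(s)$ of the terms without overlaps, up to time $s$, satisfies
\begin{equation}\label{eq:Born}
R(s)=1+\mu^2\int_0^sds_1\int_0^{s_1}du\;\mathcal K(s_1,s_1-u)\,R(s_1-u).
\end{equation}
On $[0,T/\mu^2]$ it is bounded by $e^{CT}$, and it is Lipschitz with a constant $O(\mu^2)$.

We make three changes in Eq.~\eqref{eq:Born}. First, we replace $R(s_1-u)$ by $R(s_1)$. By the Lipschitz bound the error is $O(\mu^2)$. Second, we extend the $u$ integral to infinity, which changes nothing because $\chi'$ vanishes for negative arguments, and we replace $\chi'(\mu^2s_1-\mu^2u)$ by $\chi'(\mu^2s_1)$. By Eq.~\eqref{eq:BV} the error is again $O(\mu^2)$. The term \eqref{eq:term} now contributes
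\begin{equation}\label{eq:avg}
\mu^2\int_0^\infty du\,K(u)e^{-i\Omega'u}\int_0^sds_1\,e^{i(\Omega+\Omega')s_1}\,(\chi\chi')(\mu^2s_1)\,PP'R(s_1).
\end{equation}
Third, we discard the terms with $\Omega+\Omega'\ne0$. The variation of $\chi\chi'R$ is bounded uniformly in $\mu$, so an integration by parts shows that they are $O(\mu^2)$. By Gr\"onwall's inequality, $R(t/\mu^2)=V_H(t)+O(\mu^2)$ for $0\le t\le T$, where
\begin{equation}\label{eq:hme}
\frac{dV_H}{dt}=\mathcal G_H(t)\,V_H(t),\qquad V_H(0)=1,
\end{equation}
and $\mathcal G_H$ collects the terms of Eq.~\eqref{eq:avg} with $\Omega+\Omega'=0$.

It remains to list these terms. They couple only branches with a common value $E$ of $E_j$. Let $W_\phi(\omega)=\int_0^\infty du\,e^{i\omega u}w_\phi(u)$. By Eq.~\eqref{eq:F}, an ordered pair $a,b$ of future branches acts on a Hermitian operator $X$ as
\begin{equation}
W_\phi(E)\,(L_bXL_a^\dagger-L_a^\dagger L_bX)+W_\phi(-E)\,(L_b^\dagger XL_a-L_aL_b^\dagger X)+{\rm h.c.}
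\end{equation}
A pair of past branches gives the dual of the same expression. A future branch $a$ and a past branch $b$ give the exponent $+\mu^2\int ds\,ds'\,\tilde w_\phi(s-s')\,m_a^\times(s)m_b^\times(s')$, whose sign has been reversed by the duality. Its non-oscillating part pairs $L_a$ with $L_b$ and $L_a^\dagger$ with $L_b^\dagger$.

The integrals are evaluated in Appendix~\ref{app:corr}. They are expressed through
\begin{equation}\label{eq:coef}
\Gamma=\frac{E\,\hat h(E)^2}{2\pi},\quad n=\frac1{e^{2\pi E}-1},\quad f_{ab}=\frac{\sin E\phi}{E\sinh\phi},\quad J_{ab}=-\frac\Gamma2\,\frac{\cos E\phi}{E\sinh\phi}\ \ (a\neq b),
\end{equation}
with $f_{ab}=1$ at $\phi=0$, and the finite Lamb shift $J_{aa}=\im[W_0(E)-W_0(-E)]$. Let $\mathcal B_H^+$ and $\mathcal B_H^-$ be the sets of future and past branches of $H$. We find
\begin{align}
\mathcal G_H={}&\mathcal L_H^++(\mathcal L_H^-)^*+\mathcal X_H,\label{eq:gen}\\
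\mathcal L_H^\epsilon X={}&\sideset{}{'}\sum_{a,b\in\mathcal B_H^\epsilon}\Big(-iJ_{ab}[L_a^\dagger L_b,X]+\Gamma f_{ab}(n+1)\big(L_bXL_a^\dagger-\tfrac12\{L_a^\dagger L_b,X\}\big)\nonumber\\
&\hspace{2cm}+\Gamma f_{ab}\,n\,\big(L_b^\dagger XL_a-\tfrac12\{L_aL_b^\dagger,X\}\big)\Big),\label{eq:LH}\\
\mathcal X_H={}&\sideset{}{'}\sum_{a\in\mathcal B_H^+,\,b\in\mathcal B_H^-}\Gamma f_{ab}\sqrt{n(n+1)}\,\big(L_a^\times L_b^\times+L_a^{\dagger\times}L_b^{\dagger\times}\big).\label{eq:XH}
\end{align}
The prime restricts a sum to pairs with equal $E$, at which $\Gamma$ and $n$ are evaluated. We call Eq.~\eqref{eq:hme} with this generator the \emph{horizon master equation}. It evolves the future branches in the Schr\"odinger picture and the past branches in the Heisenberg picture. The gluing map is bounded, so Eq.~\eqref{eq:factor} completes the proof of the following result.

\begin{theorem}\label{th:main}
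For any $N$ hyperbolic trajectories, under assumptions (i) and (ii) and for $0<\mu\le1$,
\begin{equation}\label{eq:main}
\|\Lambda_\mu-\Lambda\|_\diamond\le C\mu^2,\qquad\Lambda=\mathsf G\Big[\bigotimes_HV_H(T)\Big].
\end{equation}
The product runs over the distinct horizons, and each $V_H$ solves the horizon master equation. The constant may depend on all the data of the model except $\mu$.
\end{theorem}

The map $\Lambda$ is completely positive and trace preserving, because it is a limit of such maps. The form factor enters it only through $\Gamma$ and the local Lamb shifts.

\section{Horizon master equation for a pair of two-level systems}\label{sec:pair}

For $N=2$ there are three cases. They exclude one another, since $H_j^+\ne H_j^-$.

\emph{Independent systems.} Suppose that there is no common horizon, or that $E_1\ne E_2$. Every $\mathcal G_H$ is then a sum of one-branch terms, and $\Lambda=\Lambda_1\otimes\Lambda_2$. Each system relaxes at its own Unruh temperature, and all the correlations created are $O(\mu^2)$. Among the scenarios of Ref.~\cite{Liu}, this covers perpendicular accelerations and parallel hyperbolas displaced along the acceleration. It also covers collinear antiparallel hyperbolas with simultaneous turning points, unless the distance between those points is exactly $\alpha_1+\alpha_2$.

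Identical systems with different accelerations, which are those studied in Ref.~\cite{SSM}, have $E_1\ne E_2$ and also belong here. The cross terms of that work arise from identifying the frequency components $A(\lambda\omega)$ and $A(\omega)$ of the monopole, although the former vanishes unless $\lambda\omega$ is a transition frequency. By Theorem~\ref{th:main}, the entanglement generated at fixed unequal accelerations vanishes as $\mu\to0$. Collective effects are recovered when the gaps are tuned to $\alpha_1\omega_1=\alpha_2\omega_2$.

\emph{Same side of a horizon.} Suppose that $E_1=E_2$ and $H_1^\epsilon=H_2^\epsilon$. On the corresponding branches the state evolves with the Lindblad generator \eqref{eq:LH}. For equal accelerations in a common wedge this is the generator of Ref.~\cite{CHY}. One common horizon is enough, so the two hyperbolas need not be orbits of the same boost. A signal passes between the systems in a horizon time $\phi$, much shorter than the duration of the interaction. Entanglement created in this case is therefore not harvested in the sense of Ref.~\cite{TMM}.

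\emph{Opposite sides of a horizon.} Suppose that $E_1=E_2$ and, after relabelling if necessary, $H_1^+=H_2^-=H$. With $f=f_{12}$,
\begin{equation}\label{eq:opp}
\mathcal G_H=\mathcal L_1+\mathcal L_2^*+\kappa\,\big(L_1^\times L_2^\times+L_1^{\dagger\times}L_2^{\dagger\times}\big),\qquad\kappa=\Gamma f\sqrt{n(n+1)},
\end{equation}
where $\mathcal L_j$ is the one-branch generator. The late history of system 1 is coupled to the early history of system 2. Opposite Rindler wedges are the special case in which $H_1^-=H_2^+$ as well.

\section{Entanglement dynamics}\label{sec:ent}

A map is \emph{separable} if it is a sum of tensor products of completely positive maps of the two systems. It cannot create entanglement, even if each system is initially entangled with a local ancilla. Separable maps form a closed convex cone, which is stable under composition. Duals of completely positive maps are completely positive, so Eq.~\eqref{eq:glue} shows that $\Lambda$ is separable whenever all the $V_H$ are.

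Moreover, $V_H$ is a limit of products of factors $1+\Delta\,\mathcal G_H(t)$. To prove that it is separable, it suffices to find separable maps equal to $1+\Delta\,\mathcal G_H(t)+O(\Delta^2)$, uniformly in $t$. The idea that enough local noise makes an interaction unable to entangle appears in Refs.~\cite{Kafri,LMC}. In the present problem it gives the exact thresholds.

\subsection{Entanglement generation on the same side of a horizon}

The generator \eqref{eq:LH} can be written as
\begin{align}
\mathcal LX&=\Gamma\sum_{j,l=1}^2f_{jl}\big[(n+1)L_jXL_l^\dagger+nL_j^\dagger XL_l\big]+MX+XM^\dagger,\\
M&=M_1+M_2-\zeta\,(L_1^\dagger L_2+L_1L_2^\dagger),\qquad\zeta=\tfrac12\Gamma(2n+1)f+iJ_{12},
\end{align}
where $M_j$ acts on system $j$ alone. Since $2n+1=\coth\pi E$ and $4n(n+1)=1/\sinh^2\pi E$,
\begin{equation}\label{eq:ratio}
\frac{|\zeta|^2}{\Gamma^2n(n+1)}=\frac{\sinh^2\pi E+\sin^2E\phi}{E^2\sinh^2\phi}.
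\end{equation}

Suppose first that this ratio is at most one. Take a centred, circularly symmetric complex Gaussian vector $(\xi_1,\xi_2,\xi_1',\xi_2')$ with covariance matrix
\begin{equation}
\begin{pmatrix}\Gamma(n+1)\,\mathsf F&-\zeta\,\mathsf F'\\-\bar\zeta\,\mathsf F'&\Gamma n\,\mathsf F\end{pmatrix},\qquad
\mathsf F=\begin{pmatrix}1&f\\f&1\end{pmatrix},\quad\mathsf F'=\begin{pmatrix}f&1\\1&f\end{pmatrix}.
\end{equation}
Such a vector exists. Indeed, on the symmetric and antisymmetric combinations the matrix splits into the blocks
\begin{equation}
(1\pm f)\begin{pmatrix}\Gamma(n+1)&\mp\zeta\\\mp\bar\zeta&\Gamma n\end{pmatrix},
\end{equation}
which are positive semidefinite because $|f|\le1$ and $|\zeta|^2\le\Gamma^2n(n+1)$. Put $A_j=\xi_jL_j+\bar\xi_j'L_j^\dagger$ and
\begin{equation}
D=(1+\sqrt\Delta\,A_1+\Delta M_1)\otimes(1+\sqrt\Delta\,A_2+\Delta M_2).
\end{equation}
The average of $(A_1+A_2)X(A_1+A_2)^\dagger$ is the double sum in $\mathcal LX$, and the average of $A_1A_2$ is $-\zeta(L_1^\dagger L_2+L_1L_2^\dagger)$. Odd moments vanish. Hence
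\begin{equation}
\mathbb E[DXD^\dagger]=X+\Delta\,\mathcal LX+O(\Delta^2).
\end{equation}
The left-hand side is a separable map, and so is its dual, which covers a common past horizon. Thus $\Lambda$ is separable for all switching functions.

Suppose instead that the ratio exceeds one. Set $\chi_1=\chi_2=1$ for $0\le\epsilon\mu^2\eta\le t$ and zero elsewhere, so that $\Lambda=e^{t\mathcal L}$, and start from $|eg\rangle$. To first order in $t$,
\begin{equation}
\rho_{gg,gg}=\Gamma(n+1)t,\qquad\rho_{ee,ee}=\Gamma nt,\qquad|\rho_{eg,ge}|=|\zeta|t .
\end{equation}
The partial transpose has the principal minor $\rho_{gg,gg}\rho_{ee,ee}-|\rho_{eg,ge}|^2$, which is negative for small $t>0$. The state is therefore entangled. This short-time test goes back to Ref.~\cite{BFP}, and for equal accelerations it gives the condition found in Ref.~\cite{CHY}. The construction above shows that no other separable initial state, duration or switching enlarges the entangling region.

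\subsection{Entanglement harvesting}

We turn to Eq.~\eqref{eq:opp}. The condition $|\kappa|\le\Gamma n$ is the same as $|f|\le e^{-\pi E}$. Suppose that it holds. Let $\xi$ be a circularly symmetric complex Gaussian variable with $\mathbb E|\xi|^2=|\kappa|$, and put
\begin{equation}
A=\xi\,\big(L_1-\operatorname{sgn}(\kappa)L_2^\dagger\big)+{\rm h.c.}
\end{equation}
The operator $e^{-i\sqrt\Delta A}$ is a product of local unitaries. The average of conjugation by it is $1-\frac\Delta2\mathbb E(A^\times)^2+O(\Delta^2)$. The generator $-\frac12\mathbb E(A^\times)^2$ consists of the cross term of Eq.~\eqref{eq:opp}, together with local excitation and decay at the rate $|\kappa|$. What remains of $\mathcal G_H$ is local and has the non-negative rates $\Gamma(n+1)-|\kappa|$ and $\Gamma n-|\kappa|$. It generates a product of completely positive maps, so $\Lambda$ is separable.

For the converse we choose
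\begin{equation}\label{eq:windows}
\chi_1=1_{[0,t]},\qquad\chi_2=1_{[-t,0]},
\end{equation}
and start from $|gg\rangle$. To first order in $t$ we have $\rho_{eg,eg}=\rho_{ge,ge}=\Gamma nt$ and $|\rho_{ee,gg}|=|\kappa|t$. If $|\kappa|>\Gamma n$, the partial transpose again has a negative principal minor for small $t$. This is the usual second-order harvesting criterion \cite{Reznik,Koga}. Together with Theorem~\ref{th:main} and the continuity of the concurrence, we have proved the following classification.

\begin{theorem}\label{th:ent}
For two systems, $\Lambda$ is separable for all switching functions unless $E_1=E_2=E$ and one of the following conditions holds.
\begin{enumerate}
\item[(a)] The systems have the same future horizon or the same past horizon, and
\begin{equation}\label{eq:a}
\sinh^2\pi E+\sin^2E\phi>E^2\sinh^2\phi .
\end{equation}
\item[(b)] The future horizon of one is the past horizon of the other, and
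\begin{equation}\label{eq:b}
|f|=\frac{|\sin E\phi|}{E\sinh\phi}>e^{-\pi E}.
\end{equation}
\end{enumerate}
In cases (a) and (b) there are switching functions and a product initial state for which the exact final concurrence has a positive limit as $\mu\to0$. In every other case $\Lambda_\mu$ lies within $C\mu^2$ of a separable channel.
\end{theorem}

Neither threshold depends on the form factor. They behave differently at large acceleration, $E\to0$. Condition \eqref{eq:a} tends to $\sinh^2\phi<\pi^2+\phi^2$, so it keeps a nonzero range in $\phi$. Condition \eqref{eq:b} eventually fails for every fixed $\phi>0$.

In case (b) the entanglement is obtained without communication. For opposite wedges, the entire world lines are spacelike separated. With only one common horizon, we may move the windows \eqref{eq:windows} to $[t_0,t_0+t]$ and $[-t_0-t,-t_0]$ with $t_0>0$. This leaves $\Lambda$ unchanged. By Eq.~\eqref{eq:interval} below, it makes the two interaction regions spacelike separated for small $\mu$.

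\subsection{Harvested concurrence and sudden death}

For the windows \eqref{eq:windows} and the initial state $|gg\rangle$, the horizon master equation can be solved for every duration. Put
\begin{equation}
\tau=\Gamma t,\qquad\nu=\coth\pi E,\qquad\gamma=\frac f{\sinh\pi E},\qquad\lambda_\pm=\nu\pm\gamma>0,
\end{equation}
and
\begin{equation}\label{eq:y}
y(\tau)=e^{-\nu\tau/2}\Big[\cosh\beta\tau+\frac{2-\nu}{2\beta}\sinh\beta\tau\Big],\qquad\beta=\tfrac12\sqrt{\nu^2+8\gamma^2}.
\end{equation}
Appendix~\ref{app:sol} shows that $\rho_{ee,gg}$ is the only coherence of the final state. It also gives $\rho_{eg,eg}=\rho_{ge,ge}=(1-Z)/4$, with
\begin{align}
|\rho_{ee,gg}|&=e^{-\nu\tau/2}\,\bigg|\frac{\gamma\tau}{2\lambda_+\lambda_-}+\frac14\sum_\pm\pm\Big(1-\frac1{\lambda_\pm}\Big)^2\big(1-e^{-\lambda_\pm\tau}\big)\bigg|,\label{eq:X}\\
Z&=\frac{1-e^{-\nu\tau}}{\nu^2}+e^{-\nu\tau}\Big[y(\tau)+\int_0^\tau y(\tau')\,d\tau'-\frac\tau\nu\Big].\label{eq:Z}
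\end{align}
The Wootters concurrence \cite{Wootters} is therefore
\begin{equation}\label{eq:C}
\mathcal C(\tau)=\max\Big\{0,\;2|\rho_{ee,gg}|-\tfrac12(1-Z)\Big\}.
\end{equation}
For small $\tau$, the second entry is $2\tau\big(|f|\sqrt{n(n+1)}-n\big)+O(\tau^2)$, which is the perturbative result. Equation~\eqref{eq:C} sums all orders in $\tau$.

As an example take $\phi=0$ and $e^{\pi E}=3$, so that $\nu=5/4$, $\gamma=3/4$, $\lambda_+=2$ and $\lambda_-=1/2$. At $\tau=3/2$ the formulas give $|\rho_{ee,gg}|\approx0.192$, $Z\approx0.881$ and $\mathcal C\approx0.32$. The harvested entanglement is of order one even though the coupling tends to zero.

Since $|\gamma|<\nu$, we have $\beta<3\nu/2$. Hence $\rho_{ee,gg}\to0$ and $Z\to\nu^{-2}<1$ as $\tau\to\infty$. For every $E$ and $\phi$, the concurrence therefore vanishes for all durations beyond a finite one.

In opposite wedges, the common boost shifts the two rapidities in opposite directions. It maps the windows \eqref{eq:windows} to the common window $[-t/2,t/2]$ and changes only local phases, so Eq.~\eqref{eq:C} holds for that window too. On the other hand, each of the half windows $[-t/2,0]$ and $[0,t/2]$ gives a product channel, because its two active branches belong to different horizons. Whenever $\mathcal C>0$, the channel of the whole interval is thus not the composition of the channels of its halves. No Lindblad equation for the pair, even with time-dependent coefficients, reproduces all three channels.

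\section{Conclusions}\label{sec:concl}

We have shown that the long-time dynamics of weakly coupled, uniformly accelerated two-level systems is organized by their horizons. Each horizon carries its own master equation, and gluing the solutions gives the exact channel up to $O(\mu^2)$. This extends the setting of Ref.~\cite{SSM} from two hyperbolas in one wedge to any number of hyperbolas in any position.

For two systems, entanglement of order one requires a common horizon and equal ratios of gap to acceleration. The inequalities \eqref{eq:a} and \eqref{eq:b} then decide whether it can be created. Only the second case is harvesting, and its concurrence is given by Eq.~\eqref{eq:C}.

Our error constant grows exponentially with $T$. It is also not uniform as two distinct horizons, or two distinct values of $E_j$, approach each other. We have not treated the crossover between nearly coincident and coincident horizons, nor massive and electromagnetic fields.

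\appendix

\section{Computation of the correlation functions}\label{app:corr}

\paragraph{Reduction to complex points.} For $0<v\le1$ put $z=x_j(\eta-iv)-x_l(\eta'+iv)$. By Eq.~\eqref{eq:traj},
\begin{equation}
z=x-iy,\qquad y=\sin v\,\big[\dot x_j(\eta)+\dot x_l(\eta')\big],
\end{equation}
where $x$ is real and $y$ is timelike and future directed. At such points the Wightman function is the analytic function $1/(4\pi^2z^2)$. Thus $w(p,q)=I(0^+)$, where
\begin{equation}
I(v)=\int du\,du'\,h(u)h(u')\,G(\eta+u-iv,\eta'+u'+iv),\qquad G=\frac{\alpha_j\alpha_l}{4\pi^2z^2}.
\end{equation}
Suppose that an analytic function $G$ obeys $|G|\le Mv^{-4}$ on the domain of integration. Derivatives in $v$ can be moved onto $h$ by parts, so $|I^{(k)}(v)|\le C_kMv^{-4}$. Taylor's formula,
\begin{equation}\label{eq:taylor}
I(0^+)=\sum_{k=0}^4\frac{(-1)^k}{k!}I^{(k)}(1)-\frac1{4!}\int_0^1dv\,v^4I^{(5)}(v),
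\end{equation}
then gives $|I(0^+)|\le CM$. It is therefore enough to estimate $1/z^2$.

\paragraph{A lower bound on the interval.} For every future-directed null vector $k$,
\begin{equation}\label{eq:tube}
|z^2|\ge|y^2|\,\frac{|z\cdot k|}{|y\cdot k|}\ge|y^2| .
\end{equation}
To see this take $k=(1,1,0,0)$ and $z_\pm=z^0\pm z^1$, so that $-z^2/z_-=z_+-z_\perp^2/z_-$. Each transverse component $z_m$ satisfies
\begin{equation}
\im\frac{z_m^2}{z_-}+\frac{y_m^2}{y_-}=\frac{(x_my_--y_mx_-)^2}{y_-|z_-|^2}\ge0 .
\end{equation}
Hence $\im(z^2/z_-)\ge y_+-y_\perp^2/y_-=|y^2|/y_-$, which gives the first inequality. The second follows from $|z_-|\ge y_-$.

\paragraph{Proof of Eq.~\eqref{eq:decay}.} Let $r=\epsilon\eta$ and $r'=\epsilon'\eta'$. To allow for the smearing we take $r,r'\ge-\delta$. We have $\dot x_j=\frac{\alpha_j}2(e^rk_j^\epsilon+e^{-r}k_j^{-\epsilon})$. All products of future-directed null vectors are non-positive, so no cancellation occurs in $y^2$.

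If $k_j^\epsilon$ and $k_l^{\epsilon'}$ are not parallel, their product is nonzero. Equation~\eqref{eq:tube} then gives $|z^2|\ge cv^2e^{r+r'}$, which suffices.

If both are parallel to a vector $k$, then $k_j^\epsilon\cdot k_l^{-\epsilon'}$ and $k_j^{-\epsilon}\cdot k_l^{\epsilon'}$ are nonzero. Hence
\begin{equation}\label{eq:ridge}
|z^2|\ge|y^2|\ge cv^2e^{|r-r'|}.
\end{equation}
With $d=c_j-c_l$, we also have $z\cdot k=d\cdot k+O(e^{-\min(r,r')})$ and $|y\cdot k|\le Ce^{-\min(r,r')}$. If the two horizons differ, then $d\cdot k\ne0$. For large $\min(r,r')$, the first inequality of Eq.~\eqref{eq:tube} then gives $|z^2|\ge cv^2e^{\max(r,r')}$. For bounded $\min(r,r')$, the same bound follows from Eq.~\eqref{eq:ridge}.

Finally, suppose that both branches belong to the same horizon $H$, so that $d\cdot k_H=0$. On the branch $a$ we can write $x_j=c_j+\frac{\epsilon\alpha_j}2(e^sk_H-e^{-s}\ell_a)$, where $\ell_a$ is null and $\ell_a\cdot k_H=-2$. Expanding the square, we find
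\begin{equation}\label{eq:interval}
(x_j-x_l)^2=2\alpha_j\alpha_l\big[\cosh\phi-\epsilon\epsilon'\cosh(s-s')\big]+O(e^{-\min(r,r')}).
\end{equation}
This also holds at the complex points $s-i\epsilon v$ and $s'+i\epsilon'v$. Call the first term there $z_\infty^2$. It is the limit of $z^2$ as $r,r'\to\infty$ at fixed difference, so it obeys the lower bound \eqref{eq:ridge} too. Therefore
\begin{equation}
\Big|\frac1{z^2}-\frac1{z_\infty^2}\Big|\le Cv^{-4}e^{-\min(r,r')-2|r-r'|}\le Cv^{-4}e^{-\max(r,r')}.
\end{equation}
The smeared boundary value of $\alpha_j\alpha_l/(4\pi^2z_\infty^2)$ is $w^\infty_{ab}$. Equation~\eqref{eq:taylor} now gives Eq.~\eqref{eq:decay} in all cases. Applied to $1/z_\infty^2$, it also gives $|w^\infty_{ab}(s)|\le Ce^{-|s|}$.

\paragraph{Proof of Eq.~\eqref{eq:order}.} The case $j=l$ is immediate. Let $j\ne l$ and $\epsilon=\epsilon'$. By Eq.~\eqref{eq:interval} and assumption (i), causally related points far along the two branches have $|s-s'|>2\delta$. In particular, points of equal horizon time are spacelike separated.

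Suppose that the point of $j$ is in the causal future of the point of $l$. If $\epsilon(s-s')$ were negative, we could move forward along $j$ and reach a causally related point of equal horizon time. Hence $\epsilon(s-s')>2\delta$, and the midpoints of any two averaging segments that contain these points obey $\epsilon s>\epsilon s'$. This shows that the ordering by $\epsilon s$ satisfies (ii). Now $\im w(p,q)$ is proportional to $[B(p),B(q)]$, so it vanishes unless the two segments contain causally related points. When they do, assumption (ii) makes the two orderings agree.

\paragraph{The coefficients.} We use the integral \cite{GR}
\begin{equation}
\int_{-\infty}^\infty\frac{e^{i\omega s}\,ds}{\cosh\phi+\cosh s}=\frac{2\pi\sin\omega\phi}{\sinh\phi\,\sinh\pi\omega}.
\end{equation}
It gives $\int ds\,e^{\pm iEs}\tilde w_\phi(s)=\Gamma f\sqrt{n(n+1)}$, which is the coefficient in Eq.~\eqref{eq:XH}. Shifting the contour by $-i\pi$ shows that the Fourier transform of $w_\phi$ is $e^{\pi\omega}$ times that of $\tilde w_\phi$. Since $w_\phi(-s)=\overline{w_\phi(s)}$,
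\begin{equation}
2\re W_\phi(E)=\Gamma f(n+1),\qquad2\re W_\phi(-E)=\Gamma fn .
\end{equation}
For $\phi>0$, Eq.~\eqref{eq:wphi} gives
\begin{equation}
\im w_\phi(s)=-\frac{(h*h)(s-\phi)-(h*h)(s+\phi)}{8\pi\sinh\phi}.
\end{equation}
If $\phi>2\delta$, the first term is supported in $s>0$ and the second in $s<0$. For $a\neq b$ the operators $L_a$ and $L_b^\dagger$ commute, and the exchange coefficient is
\begin{equation}
J_{ab}=\im[W_\phi(E)+W_\phi(-E)]=2\int_0^\infty ds\,\cos(Es)\im w_\phi(s)=-\frac{\hat h(E)^2\cos E\phi}{4\pi\sinh\phi},
\end{equation}
as stated in Eq.~\eqref{eq:coef}.

\section{Explicit solution of the horizon master equation}\label{app:sol}

For the windows \eqref{eq:windows} only the horizon $H_1^+=H_2^-$ contributes. The gluing rule reads
\begin{equation}\label{eq:rule}
\langle O_1\otimes O_2\rangle=\Tr\big[(O_1\otimes\rho_g)\,Y\big],\qquad Y=e^{t\mathcal G_H}(\rho_g\otimes O_2),\qquad\rho_g=|g\rangle\langle g| .
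\end{equation}
We absorb the constant phases of $L_1$ and $L_2$ into the basis, write $\sigma=S^-$ and $\sigma_z=[\sigma^\dagger,\sigma]$, and use the time $\tau=\Gamma t$.

The generator commutes with $\sigma_z^\times\otimes1-1\otimes\sigma_z^\times$. By Eq.~\eqref{eq:rule}, a product of matrix units then has a nonzero expectation only if both change the excitation number by the same amount. Thus $\rho_{ee,gg}$ and its conjugate are the only coherences. The Lamb shifts are proportional to the same superoperator. They only change the phase of $\rho_{ee,gg}$, and we omit them.

Let $\rho_\infty=\frac12(1-\sigma_z/\nu)$, $\tilde\sigma_z=\sigma_z+1/\nu$ and $u_0=\frac12(1-1/\nu)$, so that $\rho_g=\rho_\infty-u_0\sigma_z$. In units of $\Gamma$, the local generators satisfy
\begin{equation}
\mathcal L_1\rho_\infty=0,\qquad\mathcal L_1\sigma_z=-\nu\sigma_z,\qquad\mathcal L_2^*1=0,\qquad\mathcal L_2^*\tilde\sigma_z=-\nu\tilde\sigma_z,
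\end{equation}
and both multiply $\sigma$ and $\sigma^\dagger$ by $-\nu/2$. The cross term is $\frac\gamma2(\sigma^\times\otimes\sigma^\times+\sigma^{\dagger\times}\otimes\sigma^{\dagger\times})$. It does not contribute when $O_1=1$ or $O_2=1$, so both systems have
\begin{equation}\label{eq:single}
\langle\sigma_z\rangle=-1/\nu-2u_0e^{-\nu\tau}.
\end{equation}
Consequently $\rho_{eg,eg}=\rho_{ge,ge}=(1-Z)/4$ with $Z=\langle\sigma_z\otimes\sigma_z\rangle$.

For $O_2=\sigma$ the solution has the form
\begin{equation}
Y=e^{-\nu\tau/2}\big[\rho_\infty\otimes\sigma+u_1\,\sigma_z\otimes\sigma+u_2\,\sigma^\dagger\otimes\sigma_z+u_3\,\sigma^\dagger\otimes1\big],
\end{equation}
where
\begin{equation}
\dot u_1=-\nu u_1-\gamma u_2,\qquad\dot u_2=-\nu u_2-\gamma u_1+\frac\gamma{2\nu},\qquad\dot u_3=-u_2,
\end{equation}
with initial values $(-u_0,0,0)$. The combinations $u_2\pm u_1$ relax independently at the rates $\lambda_\pm$, and
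\begin{equation}
u_2=\frac14\sum_\pm\pm\Big(1-\frac1{\lambda_\pm}\Big)\big(1-e^{-\lambda_\pm\tau}\big).
\end{equation}
Equation~\eqref{eq:rule} gives $\langle\sigma\otimes\sigma\rangle=-e^{-\nu\tau/2}\big(u_2+\int_0^\tau u_2\,d\tau'\big)$. Carrying out the integral yields Eq.~\eqref{eq:X}.

For $O_2=\tilde\sigma_z$ the solution has the form
\begin{equation}
Y=e^{-\nu\tau}\big[\rho_\infty\otimes\tilde\sigma_z+v_1\,\sigma_z\otimes\tilde\sigma_z+v_2\,(\sigma\otimes\sigma+\sigma^\dagger\otimes\sigma^\dagger)+v_3\,\sigma_z\otimes1\big],
\end{equation}
where
\begin{equation}
\dot v_1=-\nu v_1+\gamma v_2,\qquad\dot v_2=2\gamma v_1-\frac\gamma\nu,\qquad\dot v_3=-\frac\gamma\nu v_2,
\end{equation}
again with initial values $(-u_0,0,0)$. The function $y=1/\nu-2v_1$ obeys
\begin{equation}
\ddot y+\nu\dot y=2\gamma^2y,\qquad y(0)=1,\qquad\dot y(0)=1-\nu,
\end{equation}
and is therefore given by Eq.~\eqref{eq:y}. In addition, $2\nu\dot v_3=\dot y+\nu y-1$. Equation~\eqref{eq:rule} gives
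\begin{equation}
\langle\sigma_z\otimes\tilde\sigma_z\rangle=e^{-\nu\tau}(2u_0y+2v_3)=e^{-\nu\tau}\Big[y+\int_0^\tau y\,d\tau'-\frac{1+\tau}\nu\Big].
\end{equation}
Subtracting $\langle\sigma_z\rangle/\nu$ and using Eq.~\eqref{eq:single}, we obtain Eq.~\eqref{eq:Z}.

\begin{thebibliography}{99}

\bibitem{Davies75} P.~C.~W. Davies, J. Phys. A {\bf 8}, 609 (1975).

\bibitem{Unruh} W.~G. Unruh, Phys. Rev. D {\bf 14}, 870 (1976).

\bibitem{BF} F. Benatti and R. Floreanini, Phys. Rev. A {\bf 70}, 012112 (2004).

\bibitem{DBM} S. De Bi\`evre and M. Merkli, Class. Quantum Grav. {\bf 23}, 6525 (2006).

\bibitem{HY} J. Hu and H. Yu, Phys. Rev. A {\bf 91}, 012327 (2015).

\bibitem{CHY} Y. Chen, J. Hu and H. Yu, Entanglement generation for uniformly accelerated atoms assisted by environment-induced interatomic interaction and the loss of the anti-Unruh effect, arXiv:2110.01780.

\bibitem{KT} G. Kaplanek and E. Tjoa, Effective master equations for two accelerated qubits, arXiv:2207.13750.

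\bibitem{AF} R. Acquaviva and P. Facchi, General master equation for two accelerated detectors, arXiv:2610.26753.

\bibitem{Richter} B. Richter, H. Ter\c{c}as, Y. Omar and I. de Vega, Collective dynamics of accelerated atoms, arXiv:1705.00008.

\bibitem{SSM} M.~S. Soares, N.~F. Svaiter and G. Menezes, Entanglement dynamics: Generalized master equation for uniformly accelerated two-level systems, Phys. Rev. A {\bf 106}, 062440 (2022), arXiv:2205.11628. Our comments refer to the arXiv version of May 2022.

\bibitem{SSM2} M.~S. Soares, N.~F. Svaiter and G. Menezes, A dynamic theory of entanglement for uniformly accelerated atoms, arXiv:2312.16342.

\bibitem{Jin} Y. Jin, Asymmetric entanglement generation in de Sitter spacetime: The role of clock rates, arXiv:2612.32917.

\bibitem{Reznik} B. Reznik, Found. Phys. {\bf 33}, 167 (2003).

\bibitem{Salton} G. Salton, R.~B. Mann and N.~C. Menicucci, New J. Phys. {\bf 17}, 035001 (2015).

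\bibitem{Koga} J. Koga, K. Maeda and G. Kimura, Entanglement extracted from vacuum into accelerated Unruh-DeWitt detectors and energy conservation, arXiv:1906.02843.

\bibitem{Liu} Z. Liu, J. Zhang, R.~B. Mann and H. Yu, Does acceleration assist entanglement harvesting?, arXiv:2111.04392.

\bibitem{MS} S. Massar and P. Spindel, Phys. Rev. D {\bf 74}, 085031 (2006).

\bibitem{LH} S.-Y. Lin and B.~L. Hu, Phys. Rev. D {\bf 81}, 045019 (2010).

\bibitem{FV} R.~P. Feynman and F.~L. Vernon, Ann. Phys. (N.Y.) {\bf 24}, 118 (1963).

\bibitem{Mascherpa} F. Mascherpa, A. Smirne, S.~F. Huelga and M.~B. Plenio, Phys. Rev. Lett. {\bf 118}, 100401 (2017).

\bibitem{Grimsmo} A.~L. Grimsmo, Phys. Rev. Lett. {\bf 115}, 060402 (2015).

\bibitem{Davies74} E.~B. Davies, Commun. Math. Phys. {\bf 39}, 91 (1974).

\bibitem{TMM} E. Tjoa and E. Mart\'{\i}n-Mart\'{\i}nez, Phys. Rev. D {\bf 104}, 125005 (2021).

\bibitem{Kafri} D. Kafri and J.~M. Taylor, A noise inequality for classical forces, arXiv:1311.4558.

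\bibitem{LMC} A. Li, D. Miki and Y. Chen, Universal bound for entanglement generation, arXiv:2605.26215.

\bibitem{BFP} F. Benatti, R. Floreanini and M. Piani, Phys. Rev. Lett. {\bf 91}, 070402 (2003).

\bibitem{Wootters} W.~K. Wootters, Phys. Rev. Lett. {\bf 80}, 2245 (1998).

\bibitem{GR} I.~S. Gradshteyn and I.~M. Ryzhik, {\em Table of Integrals, Series, and Products} (Academic Press, 2014).

\end{thebibliography}

\end{document}
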